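\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\G}{\mathcal G}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\cp}{\mathrm{Cap}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{\bf Strong laws and capacity-equivalence for all planar projections of Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that almost surely all planar projections of a spatial Brownian trace are capacity-equivalent, which answers a question of Pemantle, Peres and Shapiro (1996). This follows from strong laws for the area of the Wiener sausage and for approximate self-intersections, which hold simultaneously for planar paths controlled by the Brownian motion, adapted or not.
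\newline
MSC 2020 \emph{subject classifications.} Primary 60J65, 60F15; secondary 31C15, 60L20.
\end{abstract}

\section{Introduction}

Let $(\beta_t,\,t\ge0)$ be a standard Brownian motion in $\R^d$, $d\ge2$, started at the origin. A \emph{kernel} is a nonincreasing function $f:[0,\infty)\to[0,\infty]$ with $f(0)=f(0+)$. The corresponding capacity of a compact set $K$ is
\[
\cp_f(K)=\Big(\inf_\mu\iint f(\|x-y\|)\,d\mu(x)\,d\mu(y)\Big)^{-1},
\]
where $\mu$ runs over the probability measures on $K$. Two sets are \emph{capacity-equivalent} if their capacities are comparable, with constants that do not depend on the kernel.

Pemantle, Peres and Shapiro \cite{PPS} proved that for $d\ge3$ the trace $\beta[0,1]$ is almost surely capacity-equivalent to the unit square. The plane is critical, and a logarithm appears there. For $d=2$ they showed that almost surely, for some finite $C$, the set $K=\beta[0,1]$ satisfies
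\begin{equation}\label{capeq}
C^{-1}\int_0^1 f(r)\,r\log\frac1r\,dr\ \le\ \frac1{\cp_f(K)}\ \le\ C\int_0^1 f(r)\,r\log\frac1r\,dr
\qquad\text{for all kernels }f.
\end{equation}
By Fubini's theorem, the projection of a spatial trace on almost every plane therefore satisfies \eqref{capeq}. They asked \cite[Section 6]{PPS} whether, for $d=3$, \emph{all} the orthogonal projections to planes are capacity-equivalent to each other. For some properties of planar Brownian motion exceptional projections do exist: Adelman, Burdzy and Pemantle \cite{ABP} showed that the whole spatial path avoids a random cylinder, so that one of its projections is not dense.

Our first result gives a positive answer, with a constant that is uniform in the plane.

\begin{theorem}\label{thm.proj}
Let $d\ge3$. Almost surely there is $C<\infty$ such that, for every orthogonal projection $\Pi$ onto a two-dimensional subspace of $\R^d$, the set $K=\Pi(\beta[0,1])$ satisfies \eqref{capeq}.
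\end{theorem}

We obtain it from a theorem about an infinite-dimensional family of paths, which also provides exact asymptotics. For $\alpha\in(0,1/2]$ and $M\ge1$, let $\X_{\alpha,M}$ be the random set of all pairs of functions $X:[0,1]\to\R^2$ and $A:[0,1]\to\R^{2\times d}$, both bounded in norm by $M$, such that for $0\le s\le t\le1$,
\begin{equation}\label{controlled}
\|A_t-A_s\|\le M(t-s)^\alpha,\qquad
\|X_t-X_s-A_s(\beta_t-\beta_s)\|\le M(t-s)^{1/2+\alpha}.
\end{equation}
Matrices carry the operator norm. Up to the choice of exponents, these are the paths \emph{controlled} by $\beta$ in the sense of Gubinelli \cite{Gub}. They may depend on the whole of $\beta$ in an arbitrary way.

For a $2\times d$ matrix $A$, let $J(A)=\sqrt{\det AA^T}$. Let $D(x,\eps)$ be the closed disc with centre $x$ and radius $\eps$, and let $\phi_\eps=(\pi\eps^2)^{-1}\one_{D(0,\eps)}$. With a pair $(X,A)$ we associate a sausage, a mass and a smoothed occupation density:
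\[
W_\eps(X)=\bigcup_{0\le t\le1}D(X_t,\eps),\qquad
m=\int_0^1J(A_t)\,dt,\qquad
u_\eps(x)=\int_0^1J(A_t)\,\phi_\eps(x-X_t)\,dt.
\]
We write $|\cdot|$ for Lebesgue measure.

\begin{theorem}\label{thm.main}
Let $d\ge2$. Almost surely, the following hold for all $\alpha\in(0,1/2]$, $M\ge1$ and $\delta>0$.
\begin{enumerate}
\item[(i)] Uniformly over $(X,A)\in\X_{\alpha,M}$,
\[
\lim_{\eps\to0}\ \log(1/\eps)\,|W_\eps(X)|\ =\ \pi\int_0^1J(A_t)\,dt.
\]
\item[(ii)] Uniformly over those $(X,A)\in\X_{\alpha,M}$ for which $\inf_tJ(A_t)\ge\delta$,
\[
\lim_{\eps\to0}\ \frac1{\log(1/\eps)}\int_{\R^2}u_\eps(x)^2\,dx\ =\ \frac2\pi\int_0^1J(A_t)\,dt.
\]
\item[(iii)] There is $C<\infty$ such that $K=X[0,1]$ satisfies \eqref{capeq} for every $(X,A)\in\X_{\alpha,M}$ with $m\ge\delta$.
\end{enumerate}
\end{theorem}

\begin{remark}
A single null set thus covers the following paths.
\begin{itemize}
\item All images $X=\Phi(\beta)$, where $\Phi:\R^d\to\R^2$ has a locally H\"older derivative. Here $A=D\Phi(\beta)$, and (i) is an area formula:
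\[
\log(1/\eps)\,|W_\eps(\Phi(\beta))|\ \longrightarrow\ \pi\int_0^1J(D\Phi(\beta_t))\,dt.
\]
\item All paths $X=\Pi\beta+h$, where the drift $h$ is H\"older with some exponent larger than $1/2$.
\item Any two coordinates of the solution of any rough differential equation driven by $\beta$, with vector fields of class $C^3_b$ and any starting point; see \cite[Chapters 8 and 9]{FH}.
\end{itemize}
\end{remark}

\begin{remark}
The exponent $1/2$ in \eqref{controlled} is the exact threshold. A $1/2$-H\"older curve filling a square satisfies \eqref{controlled} with $A=0$ and $\alpha=0$, and it violates (i). We do not decide what happens for maps $\Phi$ that are only $C^1$.
\end{remark}

For one planar Brownian motion, all three statements are known. The expected area of the sausage was found by Spitzer \cite{Sp}, and we refer to Le Gall \cite[Chapter VI]{LG} for the law of large numbers. Chavel and Feldman \cite{CF} and Sznitman \cite{Sz} studied sausages on manifolds and for elliptic diffusions. Statement (ii), with a Gaussian mollifier, is the planar case of the strong law for approximate self-intersections in \cite{PPS}, where it is derived from Varadhan's renormalisation. Rosen \cite{Ro} extended the capacity estimates of \cite{PPS} to a large class of L\'evy processes and to intersections of their ranges. In each of these works the process is fixed in advance. To our knowledge the question about projections had remained open.

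The general plan is to prove a concentration bound that is strong enough to survive a union bound over a net. Plans of this kind appear in the work of Peres and Rams \cite{PR} and Shmerkin and Suomala \cite{SS} on projections of random fractals, and in the work of Davie \cite{Da} on infinite-dimensional families of drifts. In our setting, a net of $\X_{\alpha,M}$ at precision $\eps$ has about $\exp(\eps^{-2+\alpha})$ elements. Moreover, because the dimension is critical, all scales between $\eps$ and $1$ contribute to the limits.

We therefore use concentration only \emph{conditionally} on the positions of $\beta$ along a fine grid of times. The conditional expectations can be compared at two different radii. For
\begin{equation}\label{def.F}
F_\eps(a)=\int_{\R^2}\big(1-e^{-u_\eps(x)/a}\big)\,dx
\qquad\text{and}\qquad L(\eps)=\frac1\pi\log\frac1\eps,
\end{equation}
the comparison shows that, to first order, $F_\eps(a)$ depends on $\eps$ and $a$ only through $a+L(\eps)$. This lets us pass to a larger radius, where a smaller net suffices, and then start again.

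In Section~\ref{sec.prelim} we collect classical estimates, reduce \eqref{capeq} to bounds on area and self-intersections, and prove the conditional concentration bound. Section~\ref{sec.area} contains the change of radius for $F_\eps$. Section~\ref{sec.energy} gives the upper bound on self-intersections, and the two theorems are proved in Section~\ref{sec.final}.

\section{Preliminaries}\label{sec.prelim}

\subsection{Notation and classical estimates}

The sets $\X_{\alpha,M}$ grow when $\alpha$ decreases or $M$ increases, so countably many values of $(\alpha,M)$ suffice. From now on we fix $\alpha$ and $M$. We put $\X=\X_{\alpha,M}$ on the event $\{\sup_{t\le1}\|\beta_t\|\le M\}$, and $\X=\varnothing$ otherwise. It is enough to prove Theorem~\ref{thm.main} for $\X$.

The constants $c,C>0$ in the proofs are deterministic. They may depend on $d,\alpha,M$, and on $\delta$ when this parameter is present. The norm of $L^p(\R^2)$ is $\|\cdot\|_p$.

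A statement depending on $\eps$ holds \emph{with overwhelming probability} (w.o.p.) if it is true outside an event whose probability is $O(\eps^p)$ for every $p$, as $\eps\to0$. By the Borel--Cantelli lemma, it is then almost surely true for $\eps=1/k$ and all large integers $k$. The notion is preserved under finite intersections, and when $\eps$ is replaced by a deterministic function of $\eps$ that is at most $\eps^c$.

Since $J(A)$ is the product of the two singular values of $A$, the function $J$ is Lipschitz on bounded sets. If $J(A)>0$, the density $p$ of a Gaussian vector with covariance $tAA^T$ satisfies
\begin{equation}\label{density}
\|p\|_\infty=\frac1{2\pi tJ(A)}.
\end{equation}
If $[0,1]$ is cut into $n\le\eps^{-2}$ equal intervals, the Gaussian tail bound shows that w.o.p.
\begin{equation}\label{osc}
\text{the oscillation of $\beta$ on each interval is at most }n^{-1/2}\log(1/\eps).
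\end{equation}

Let $B$ be a planar Brownian motion started at $0$. We use Spitzer's estimate \cite{Sp}
\begin{equation}\label{spitzer}
\lim_{r\to0}L(r)\,\E|W_r(B)|=1.
\end{equation}
We also use the Kallianpur--Robbins law \cite{KR}: if $E\subset\R^2$ is a bounded Borel set of positive area, then
\begin{equation}\label{KR}
\frac{2\pi}{|E|\log t}\int_0^t\one_E(B_s)\,ds\ \Longrightarrow\ \mathrm{Exp}(1)\qquad(t\to\infty).
\end{equation}
Next, let $\tau$ be the time spent by $\beta$ in a Borel set before a fixed time, and suppose that $\E\tau\le b$ for every starting point of $\beta$. Kac's moment formula gives $\E\tau^k\le k!\,b^k$, whence
\begin{equation}\label{kac}
\bP(\tau>t)\le2e^{-t/(2b)}.
\end{equation}
Lastly, McDiarmid's inequality \cite{McD} says that if $Y$ is a function of $n$ independent variables, and a change in any one of them moves $Y$ by at most $b$, then
\begin{equation}\label{mcd}
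\bP(|Y-\E Y|>t)\le2\exp\big(-2t^2/(nb^2)\big).
\end{equation}

\subsection{On capacity}

The following deterministic lemma is the reduction used in \cite[Sections 2 and 3]{PPS}. We prove it in order to keep track of the constant.

\begin{lemma}\label{lem.cap}
Let $K\subset\R^2$ be compact and let $\mu_0$ be a probability measure on $K$. Suppose that for some $\eps_0\in(0,1/4)$ and $C_0<\infty$,
\[
|K+D(0,\eps)|\le\frac{C_0}{L(\eps)}\quad\text{and}\quad\|\mu_0*\phi_\eps\|_2^2\le C_0L(\eps)\qquad\text{for all }\eps\le\eps_0.
\]
Then \eqref{capeq} holds, with a constant depending only on $\eps_0$ and $C_0$.
\end{lemma}

\begin{proof}[\bf Proof]
For a probability measure $\mu$ on $K$, set $P_\mu(r)=(\mu\otimes\mu)\{\|x-y\|\le r\}$. The function $\phi_\eps*\phi_\eps$ is at least $1/(4\pi\eps^2)$ on $D(0,\eps)$, is at most $1/(\pi\eps^2)$, and vanishes outside $D(0,2\eps)$. Hence
\[
\frac{P_\mu(\eps)}{4\pi\eps^2}\ \le\ \|\mu*\phi_\eps\|_2^2\ \le\ \frac{P_\mu(2\eps)}{\pi\eps^2}.
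\]
By Cauchy--Schwarz, the middle term is at least $|K+D(0,\eps)|^{-1}$. Put $h(r)=\int_0^{r\wedge1}s\log(1/s)\,ds$. The hypotheses give
\[
P_\mu(r)\ge c_1h(r)\quad\text{for every }\mu,\qquad\text{and}\qquad P_{\mu_0}(r)\le C_1h(r),
\]
with constants depending only on $\eps_0$ and $C_0$. These bounds hold first for $r\le\eps_0$, and then for all $r>0$, since $P_\mu$ and $h$ are bounded and nondecreasing. As $h$ is continuous, they remain true with a strict inequality in the definition of $P_\mu$.

Each level set $\{f>v\}$ is either empty or an interval of positive length containing $0$. Writing $f=\int_0^\infty\one_{\{f>v\}}\,dv$ and integrating the two bounds yields \eqref{capeq}.
\end{proof}

\subsection{Codes and conditional concentration}

We shall need to discard the times at which $A_t$ is nearly degenerate. For $\delta\ge0$ let
\[
w_\delta(A)=\min\{J(A),\,2(J(A)-\delta)_+\},\qquad
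u^\delta_s(x)=\int_0^1w_\delta(A_t)\,\phi_s(x-X_t)\,dt.
\]
Then $J-\delta\le w_\delta\le J$. The weight $w_\delta$ vanishes when $J\le\delta$, and equals $J$ when $J\ge2\delta$. In particular $u_s^0=u_s$. Since $s^2u_s^\delta(x)$ is nondecreasing in $s$,
\begin{equation}\label{mono}
\|u_s^\delta\|_2^2\le(s'/s)^4\,\|u_{s'}^\delta\|_2^2\qquad\text{for }s\le s'.
\end{equation}

Set $\eta=\alpha/8$. For small $\eps$, let $N=\lceil\eps^{-2+\alpha}\rceil$, and let $n$ be the least multiple of $N$ that is at least $\eps^{-2+4\eta}$. Then
\begin{equation}\label{scales}
\eps^{2\eta}\le\eps\sqrt n\le2\eps^{2\eta}.
\end{equation}
We call $[j/N,(j+1)/N)$ a \emph{long} interval and $[i/n,(i+1)/n)$ a \emph{short} interval. The last interval of each kind includes the point $1$.

A \emph{code} $\bc$ is a deterministic sequence $(z^j,A^j)_{0\le j<N}$ of vectors in $\R^2$ and $2\times d$ matrices, with entries in $\eps^2\Z$, such that $\|z^j\|\le3M^2$ and $\|A^j\|\le2M$. It defines
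\[
X^\bc_t=z^j+A^j\beta_t,\qquad A_t^\bc=A^j\qquad\text{on the $j$-th long interval}.
\]
We write $u_s^{\delta,\bc}$ for the density $u^\delta_s$ built from $(X^\bc,A^\bc)$. The number of codes is at most
\begin{equation}\label{number}
\exp\big(C\eps^{-2+8\eta}\log(1/\eps)\big).
\end{equation}
The \emph{code of} a pair $(X,A)\in\X$ is obtained by rounding $X_{j/N}-A_{j/N}\beta_{j/N}$ and $A_{j/N}$. Since $(2-\alpha)(1/2+\alpha)\ge1+\alpha$, condition \eqref{controlled} shows that this code satisfies
\begin{equation}\label{approx}
\sup_t\|X_t-X_t^\bc\|\le C\eps^{1+\alpha},\qquad\sup_t\|A_t-A^\bc_t\|\le C\eps^\alpha.
\end{equation}

Let $\G=\sigma(\beta_{i/n},\,i\le n)$. The processes $\beta^{(i)}_t=\sqrt n\,(\beta_{(i+t)/n}-\beta_{i/n})$, $t\in[0,1]$, are independent Brownian motions, and their endpoints generate $\G$. For a fixed code we write $u_s^{\delta,\bc}=\sum_{i<n}v_{i,s}$, where $v_{i,s}$ is the contribution of the $i$-th short interval. With $A=A^\bc_{i/n}$, we have
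\begin{equation}\label{scaling}
v_{i,s}\Big(X^\bc_{i/n}+\frac y{\sqrt n}\Big)=w_\delta(A)\int_0^1\phi_{s\sqrt n}\big(y-A\beta_t^{(i)}\big)\,dt,
\qquad\|v_{i,s}\|_1\le\frac{4M^2}n.
\end{equation}
The point $X^\bc_{i/n}$ is $\G$-measurable. Hence the functions $v_{i,s}$, $i<n$, are independent given $\G$.

In the next lemma, and throughout the paper, expectations are computed for each deterministic code. The random code of $(X,A)$ is substituted only afterwards.

\begin{lemma}\label{lem.conc}
Fix $\delta\ge0$. Let $s\ge\eps$, and let $\psi:[0,\infty)\to\R$ be $\Lambda$-Lipschitz with $\psi(0)=0$. Here $s,\Lambda,\psi$ are deterministic and may depend on $\eps$. Define
\[
\Psi_s(\bc)=\E\Big[\int\psi(u_s^{\delta,\bc}(x))\,dx\ \Big|\ \G\Big].
\]
Then w.o.p., every $(X,A)\in\X$ and its code $\bc$ satisfy
\[
\Big|\int\psi(u_s^\delta(x))\,dx-\Psi_s(\bc)\Big|\le2\Lambda\eps^\eta.
\]
\end{lemma}

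\begin{proof}[\bf Proof]
We have $\|\phi_s(\cdot-y)-\phi_s\|_1\le2\|y\|/s$. Thus \eqref{approx} gives $\|u_s^\delta-u_s^{\delta,\bc}\|_1\le C\eps^\alpha\le\eps^\eta$ for small $\eps$. Passing from $(X,A)$ to its code therefore changes the integral by at most $\Lambda\eps^\eta$.

Now fix a code and condition on $\G$. The integral $\int\psi(u_s^{\delta,\bc})$ is a function of $n$ independent Brownian bridges. By \eqref{scaling}, replacing one of them changes it by at most $8M^2\Lambda/n$. So by \eqref{mcd}, it differs from $\Psi_s(\bc)$ by more than $\Lambda\eps^\eta$ with probability at most
\[
2\exp(-cn\eps^{2\eta})\le2\exp(-c\eps^{-2+6\eta}).
\]
In view of \eqref{number}, a union bound over the codes completes the proof.
\end{proof}

\section{On the Area of the Sausage}\label{sec.area}

\subsection{Statement of the result and sketch of proof}

In this section $\delta=0$. We write $\psi_a(u)=1-e^{-u/a}$, so that $F_\eps(a)=\int\psi_a(u_\eps)$.

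\begin{proposition}\label{prop.flow}
Fix $\theta>0$ and an integer $k\ge1$, and put $\kappa=(1-\eta)^k$. Let $a=a(\eps)\ge1$ be deterministic. Then w.o.p., all $(X,A)\in\X$ satisfy
\begin{equation}\label{flow}
\big|F_\eps(a)-F_{\eps^\kappa}\big(a+(1-\kappa)L(\eps)\big)\big|\le\frac\theta{L(\eps)}
\end{equation}
and
\begin{equation}\label{hard}
|W_{\eps/2}(X)|\le F_\eps(1)+\frac\theta{L(\eps)}.
\end{equation}
\end{proposition}

Here is the idea. Suppose that each point $x$ is marked at rate $1/a$ per unit of occupation density. Then $F_\eps(a)$ is the mean marked area. We split according to the last mark, much as one computes a hitting probability through a last-exit decomposition.

After a mark, the remaining occupation density within a short interval is approximately exponential with mean $L(\eps\sqrt n)$. The mark is thus the last one in its interval with probability close to $a/(a+L(\eps\sqrt n))$. Consequently the interval marks $x$ with probability close to its mean occupation density at $x$, divided by $a+L(\eps\sqrt n)$. This expression is unchanged if $\eps$ is increased while $a+L(\eps)$ is kept fixed. Given $\G$, different short intervals act independently, and Lemma~\ref{lem.conc} transfers the conclusion to every controlled path.

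\subsection{Proof of Proposition~\ref{prop.flow}}

We need two estimates for a single linear image $A\beta$. Their proofs are given in Section~\ref{sec.lemmas}. The first is a uniform form of the upper bound in \eqref{spitzer}.

\begin{lemma}\label{lem.mean}
As $r\to0$, we have $L(r)\,\E|W_r(A\beta)|\le J(A)+o(1)$, uniformly over $\|A\|\le2M$.
\end{lemma}

The second makes the sketch above precise. Let
\[
T_r(x)=J(A)\int_0^1\phi_r(x-A\beta_t)\,dt.
\]
When $J(A)>0$, let $p_t(\cdot,z)$ be the Gaussian density with mean $tAz$ and covariance $t(1-t)AA^T$, which is the density of $A\beta_t$ given $\beta_1=z$. Set $g(x,z)=J(A)\int_0^1p_t(x,z)\,dt$. When $J(A)=0$, set $g=0$. In both cases $\int g(x,z)\,dx=J(A)$.

\begin{lemma}\label{lem.local}
As $r\to0$, uniformly over $\|A\|\le2M$ and $a>0$,
\[
\Delta(r,A,a):=\E\int_{\R^2}\Big|\,\E\big[\psi_a(T_r(x))\,\big|\,\beta_1\big]-\frac{g(x,\beta_1)}{a+L(r)}\Big|\,dx\ =\ o\Big(\frac1{L(r)}\Big).
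\]
\end{lemma}

\noindent\underline{Proof of \eqref{flow}.}
We begin with $k=1$. Set
\[
\eps'=\eps^{1-\eta},\qquad a'=a+\eta L(\eps),\qquad r=\eps\sqrt n,\qquad r'=\eps'\sqrt n.
\]
Then $a+L(r)=a'+L(r')$. By \eqref{scales}, $L(r)\sim2\eta L(\eps)$ and $L(r')\sim\eta L(\eps)$. For a fixed code, let
\[
q_i(x)=\E[\psi_a(v_{i,\eps}(x))\mid\G],\qquad q_i'(x)=\E[\psi_{a'}(v_{i,\eps'}(x))\mid\G].
\]
The functions $\psi_a$ and $\psi_{a'}$ are $1$-Lipschitz. By Lemma~\ref{lem.conc} and conditional independence, w.o.p.\ $F_\eps(a)$ and $F_{\eps'}(a')$ are within $2\eps^\eta$ of
\[
\int\Big(1-\prod_i(1-q_i(x))\Big)dx\qquad\text{and}\qquad\int\Big(1-\prod_i(1-q_i'(x))\Big)dx
\]
respectively, evaluated at the code of $(X,A)$. All factors lie in $[0,1]$, so these two integrals differ by at most $\sum_ie_i$, where $e_i=\|q_i-q_i'\|_1$.

By \eqref{scaling} and translation invariance of Lebesgue measure, $e_i$ is a function of $\beta_1^{(i)}$ alone. For a fixed code the $e_i$ are therefore independent, and they lie in $[0,8M^2/n]$. Since $a+L(r)=a'+L(r')$, Lemma~\ref{lem.local} gives
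\[
\E e_i\le\frac1n\Big(\Delta(r,A^\bc_{i/n},a)+\Delta(r',A^\bc_{i/n},a')\Big)=o\Big(\frac1{nL(\eps)}\Big),
\]
uniformly in $i$ and in the code. By \eqref{mcd}, the sum $\sum_ie_i$ exceeds its mean by $\eps^\eta$ with probability at most $2\exp(-c\eps^{-2+6\eta})$. Using \eqref{number}, we find that w.o.p.\ $\sum_ie_i\le\theta/(2L(\eps))$ for all codes. This proves the case $k=1$.

For general $k$, apply this case at each radius $\eps_j=\eps^{(1-\eta)^j}$, $0\le j<k$, with parameter $a+L(\eps)-L(\eps_j)$ and with $\theta\kappa/k$ in place of $\theta$. Since $L(\eps_j)\ge\kappa L(\eps)$, the errors add up to at most $\theta/L(\eps)$.

\medskip
\noindent\underline{Proof of \eqref{hard}.}
We bound the error by a sum of polynomially many independent terms, as Asselah, Schapira and Sousi \cite{ASS} do for upward deviations of the capacity of the four-dimensional sausage.

For a fixed code, let $W^i$ be the sausage of radius $\eps$ of $X^\bc$ over the $i$-th short interval. We have $\psi_1(v_{i,\eps})\le\one_{W^i}$. Comparing two products as above, we get
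\[
|W_\eps(X^\bc)|-\int\psi_1(u_\eps^{0,\bc})\ \le\ \sum_i\xi_i,\qquad\text{where }\ \xi_i=|W^i|-\int\psi_1(v_{i,\eps})\ge0.
\]
The variable $\xi_i$ is a function of $\beta^{(i)}$, so the $\xi_i$ are independent. Lemma~\ref{lem.local} with $a=1$ shows that $L(r)\,\E\int\psi_1(T_r)=J(A)+o(1)$. Together with Lemma~\ref{lem.mean}, this gives $\E\xi_i=o(1/(nL(\eps)))$ uniformly.

On the event \eqref{osc}, which does not depend on the code, we have $\xi_i\le|W^i|\le CL(\eps)^2/n$. Apply \eqref{mcd} to the sum of the $\xi_i$ truncated at this level. This sum exceeds its mean by $\eps^\eta$ with probability at most $2\exp(-c\eps^{-2+6\eta}/L(\eps)^4)$. Hence w.o.p.\ $\sum_i\xi_i\le\theta/(2L(\eps))$ for all codes.

If $\bc$ is the code of $(X,A)$, then $W_{\eps/2}(X)\subset W_\eps(X^\bc)$ by \eqref{approx}. Also $\int\psi_1(u_\eps^{0,\bc})\le F_\eps(1)+\eps^\eta$, as in the proof of Lemma~\ref{lem.conc}. This yields \eqref{hard}.\qed

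\subsection{Proofs of Lemmas~\ref{lem.mean} and \ref{lem.local}}\label{sec.lemmas}

\begin{proof}[\bf Proof of Lemma~\ref{lem.mean}]
Let $\sigma_1\ge\sigma_2$ be the singular values of $A$. In suitable orthonormal coordinates $A\beta=(\sigma_1B^1,\sigma_2B^2)$, where $B$ is a planar Brownian motion. Fix $\theta\in(0,1)$. If $\sigma_2\ge\theta$, a linear change of variables gives $|W_r(A\beta)|\le J(A)\,|W_{r/\theta}(B)|$, and \eqref{spitzer} applies.

If $\sigma_2<\theta$, then $A\beta$ is the image of $Y=(2MB^1,\theta B^2)$ under a $1$-Lipschitz map. A maximal $r$-separated subset of $Y[0,1]$ has at most $4|W_r(Y)|/(\pi r^2)$ points. The discs of radius $2r$ around their images cover $W_r(A\beta)$. Thus $|W_r(A\beta)|\le16|W_r(Y)|$, and the first case gives $L(r)\,\E|W_r(A\beta)|\le32M\theta+o(1)$. Since $\theta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem.local}]
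Write $L=L(r)$ and $J=J(A)$. By compactness, it suffices to prove $L\Delta\to0$ along every sequence of triples $(r,A,a)$ such that
\[
r\to0,\qquad A\to A_*,\qquad a/L\to b\in[0,\infty].
\]
We always have $\Delta\le2J/a$, which settles the case $b=\infty$. We also have $\Delta\le\E|W_r(A\beta)|+J/L$, which by Lemma~\ref{lem.mean} settles the case $J(A_*)=0$. From now on $J(A_*)>0$.

\emph{The case $0<b<\infty$.} By duality and the definition of $g$, we must show that
\begin{equation}\label{dual}
\E\int\psi_a(T_r(x))H(x,\beta_1)\,dx=\frac J{a+L}\int_0^1\E H(A\beta_s,\beta_1)\,ds+o(1/L),
\end{equation}
uniformly over Borel functions $H$ with $|H|\le1$. The fundamental theorem of calculus gives
\[
\psi_a(T_r(x))=\frac Ja\int_0^1\phi_r(x-A\beta_s)\exp\Big(-\frac Ja\int_s^1\phi_r(x-A\beta_t)\,dt\Big)\,ds.
\]
Let $U$ be uniform on the unit disc and independent of $\beta$. The left-hand side of \eqref{dual} then equals
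\begin{equation}\label{last}
\frac Ja\int_0^1\E\big[H(A\beta_s+rU,\beta_1)\,e^{-V_s(1-s)/a}\big]\,ds,
\end{equation}
where
\[
V_s(\tau)=J\int_0^\tau\phi_r\big(rU-A(\beta_{s+t}-\beta_s)\big)\,dt.
\]
Fix $s\in(0,1)$ and take $\tau=1/L$, which is eventually less than $1-s$. We evaluate the expectation in \eqref{last} in three steps.

First, \eqref{density} gives $\E[V_s(1-s)-V_s(\tau)]\le(2\pi)^{-1}\log L=o(a)$. So replacing $V_s(1-s)$ by $V_s(\tau)$ changes the expectation by $o(1)$.

Second, condition on $U$ and on $(\beta_{s+t}-\beta_s)_{t\le\tau}$, which together determine $V_s(\tau)$. The vector $(A\beta_s+rU,\beta_1)$ is then Gaussian. Its mean $(rU,\beta_{s+\tau}-\beta_s)$ tends to $0$ in probability. Its covariance is that of $(A\beta_s,\beta_{1-\tau})$, and converges to that of $(A_*\beta_s,\beta_1)$. The limit is nondegenerate, because $A_*$ has rank two and $0<s<1$. By Scheff\'e's lemma, the total variation distance between this conditional law and the law of $(A\beta_s,\beta_1)$ tends to $0$ in probability. Hence, uniformly in $H$, the expectation in \eqref{last} is
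\[
\E H(A\beta_s,\beta_1)\cdot\E e^{-V_s(\tau)/a}+o(1).
\]

Third, let $\Sigma=(AA^T)^{1/2}$. Given $U$, Brownian scaling shows that $V_s(\tau)$ has the law of
\[
\frac J\pi\int_0^{\tau/r^2}\one\{B_t\in\Sigma^{-1}D(U,1)\}\,dt.
\]
The ellipse $\Sigma^{-1}D(U,1)$ has area $\pi/J$. Along our sequence it eventually lies between two fixed ellipses whose areas are as close as we wish to $\pi/J(A_*)$. Moreover $\log(\tau/r^2)\sim2\pi L$. By \eqref{KR}, $V_s(\tau)/L$ converges in law to $\mathrm{Exp}(1)$. Therefore
\[
\E e^{-V_s(\tau)/a}=\frac b{1+b}+o(1)=\frac a{a+L}+o(1).
\]
Dominated convergence in $s$ now turns \eqref{last} into \eqref{dual}.

\emph{The case $b=0$.} Fix $\theta>0$ and set $\tilde a=\theta L$. Eventually $a\le\tilde a$, and then
\[
\psi_{\tilde a}(T_r)\le\psi_a(T_r)\le\one_{W_r(A\beta)}.
\]
By the previous case, $L\Delta(r,A,\tilde a)\to0$ and $L\,\E\int\psi_{\tilde a}(T_r)=J/(1+\theta)+o(1)$. Lemma~\ref{lem.mean} then gives
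\[
L\,\E\|\psi_a(T_r)-\psi_{\tilde a}(T_r)\|_1\le\theta J+o(1).
\]
Replacing $\tilde a$ by $a$ changes $g/(\tilde a+L)$ by at most $\theta J/L$ in $L^1(\R^2)$. So $L\Delta(r,A,a)\le2\theta J+o(1)$, and we let $\theta\to0$.
\end{proof}

\section{Occupation Times and Self-intersections}\label{sec.energy}

The goal of this section is the following upper bound. Its constant is the one in Theorem~\ref{thm.main}(ii).

\begin{proposition}\label{prop.energy}
Fix $\delta>0$ and $\theta>0$. Almost surely, for all small enough $\eps$ and all $(X,A)\in\X$,
\[
\|u_\eps^\delta\|_2^2\le(2m+\theta)L(\eps).
\]
\end{proposition}

The square is not a Lipschitz function, so Lemma~\ref{lem.conc} does not apply to it directly. We first prove a rough bound on the maximum of $u_\eps^\delta$.

\subsection{Time spent in a small disc}

\begin{lemma}\label{lem.sup}
Fix $\delta>0$ and $\zeta>0$. Then w.o.p., $\|u_\eps^\delta\|_\infty\le\eps^{-\zeta}$ for all $(X,A)\in\X$.
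\end{lemma}

\begin{proof}[\bf Proof]
Define
\[
S_\delta(\eps)=\eps^{-2}\sup_{(X,A)\in\X,\ x\in\R^2}\big|\{t\in[0,1]:\ J(A_t)\ge\delta,\ \|X_t-x\|\le\eps\}\big|,
\]
with $\sup\varnothing=0$. Then $\|u_\eps^\delta\|_\infty\le M^2S_\delta(\eps)$. Let $\ell=\log(1/\eps)$ and $\rho=\ell^2N^{-1/2}$. We shall prove that w.o.p.
\begin{equation}\label{suprec}
S_\delta(\eps)\le\ell^7S_{\delta/2}(\rho).
\end{equation}

We work on the event \eqref{osc} for the long intervals. We claim that w.o.p.
\begin{equation}\label{tube}
\big|\{t\in I:\ \|A(\beta_t-\beta_{t_I})-y\|\le2\eps\}\big|\le\eps^2\ell^3
\end{equation}
for every long interval $I$, with left endpoint $t_I$, every $y\in\R^2$, and every matrix $A$ with $\|A\|\le M$ and $J(A)\ge\delta/2$.

By \eqref{osc}, only $\|y\|\le1$ matters. After rounding, it suffices to prove \eqref{tube} with radius $3\eps$ for those $A,y$ with entries in $\eps^2\Z$ such that $\|A\|\le2M$, $J(A)\ge\delta/4$ and $\|y\|\le2$. There are at most $\eps^{-C}$ such triples $(I,A,y)$. For each of them, \eqref{density} bounds the expected occupation time, from any starting point, by
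\[
\int_0^1\min\{1,C\eps^2/t\}\,dt\le C\eps^2\ell.
\]
By \eqref{kac}, the bound fails for this triple with probability at most $2e^{-c\ell^2}$. The claim follows.

Now take $(X,A)\in\X$ and $x\in\R^2$. Call a long interval \emph{active} if it contains a time $t$ with $J(A_t)\ge\delta$ and $\|X_t-x\|\le\eps$. For small $\eps$, conditions \eqref{controlled} and \eqref{osc} show that $J(A_s)\ge\delta/2$ and $\|X_s-x\|\le\rho$ at all times $s$ of an active interval. The number of active intervals is thus at most
\[
N\rho^2S_{\delta/2}(\rho)=\ell^4S_{\delta/2}(\rho).
\]
On an active interval $I$, the inequality $\|X_t-x\|\le\eps$ and \eqref{controlled} imply
\[
\|A_{t_I}(\beta_t-\beta_{t_I})-(x-X_{t_I})\|\le2\eps.
\]
By \eqref{tube}, the interval contributes time at most $\eps^2\ell^3$. This proves \eqref{suprec}.

For small $\eps$ we have $\eps^{1-\alpha/2}\le\rho\le\eps^{1/2}$. We may therefore iterate \eqref{suprec} any fixed number $k$ of times, and finish with the trivial bound $S_{\delta'}(s)\le s^{-2}$. This gives, w.o.p.,
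\[
S_\delta(\eps)\le\ell^{7k}\,\eps^{-2(1-\alpha/2)^k}.
\]
It remains to choose $k$ with $2(1-\alpha/2)^k<\zeta$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.energy}}

Write $Q(s)=\|u_s^\delta\|_2^2$. Fix $\zeta\in(0,\eta)$ and set
\[
\gamma=1-2\eta+\zeta,\qquad\eps'=1/\lceil\eps^{-\gamma}\rceil,\qquad r=\eps\sqrt n,\qquad r'=\eps'\sqrt n.
\]
For small $\eps$, \eqref{scales} gives $L(r)\le2\eta L(\eps)$ and $r\le r'\le2\eps^\zeta$. The main step is to show that w.o.p., for all $(X,A)\in\X$,
\begin{equation}\label{Qrec}
Q(\eps)\le Q(\eps')+4\eta mL(\eps)+C.
\end{equation}

Let $\Lambda=\eps^{-\zeta/2}$. Define $\psi(u)=u^2$ for $u\le\Lambda$, and $\psi(u)=2\Lambda u-\Lambda^2$ for $u>\Lambda$. This function is convex and $2\Lambda$-Lipschitz. It satisfies $\psi(u)\le u^2$ and
\[
\psi(u)\le\psi(v)+\psi'(v)(u-v)+(u-v)^2.
\]
Fix a code and put $\bar u_s=\E[u_s^{\delta,\bc}\mid\G]$. Apply the last inequality with $v=\bar u_\eps(x)$, and use conditional independence to bound the variance. In the notation of Lemma~\ref{lem.conc}, we get
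\[
\Psi_\eps(\bc)\le\int\psi(\bar u_\eps)+\sum_i\E\big[\|v_{i,\eps}\|_2^2\mid\G\big].
\]
On the other hand, $\int\psi(\bar u_{\eps'})\le\Psi_{\eps'}(\bc)$ by Jensen's inequality. Hence
\begin{equation}\label{convex}
\Psi_\eps(\bc)\le\Psi_{\eps'}(\bc)+2\Lambda\|\bar u_\eps-\bar u_{\eps'}\|_1+\sum_i\E\big[\|v_{i,\eps}\|_2^2\mid\G\big].
\end{equation}

We bound the last two terms deterministically. Consider a short interval with matrix $A=A^\bc_{i/n}$ and weight $w=w_\delta(A)$. We may assume $w>0$. Then $J(A)>\delta$, so both singular values of $A$ are at least $\delta/(2M)$.

Given $\G$, the vector $A\beta_t^{(i)}$ has a Gaussian density $p_t$ with covariance $t(1-t)AA^T$. Whatever its mean,
\[
\|p_t*\phi_r-p_t*\phi_{r'}\|_1\le(r+r')\|\nabla p_t\|_1\le\frac{Cr'}{\sqrt{t(1-t)}}.
\]
Integrating in $t$, using \eqref{scaling} and summing over $i$, we obtain
\begin{equation}\label{means}
\|\bar u_\eps-\bar u_{\eps'}\|_1\le C\eps^\zeta.
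\end{equation}

Similarly, given $\G$, the increment $A(\beta_t^{(i)}-\beta_s^{(i)})$ is Gaussian with covariance $\tau(1-\tau)AA^T$, where $\tau=|t-s|$. By \eqref{scaling} and \eqref{density},
\begin{align*}
\E\big[\|v_{i,\eps}\|_2^2\mid\G\big]
&=\frac{w^2}n\int_0^1\!\!\int_0^1\E\big[(\phi_r*\phi_r)(A\beta^{(i)}_t-A\beta^{(i)}_s)\mid\G\big]\,ds\,dt\\
&\le\frac{2w^2}n\int_0^1(1-\tau)\min\Big\{\frac1{\pi r^2},\ \frac1{2\pi J(A)\tau(1-\tau)}\Big\}\,d\tau
\ \le\ \frac{2wL(r)+C}n.
\end{align*}
In the last step we split the integral at $\tau=r^2$ and used $w\le J(A)$.

If $\bc$ is the code of a pair with mass $m$, then by \eqref{approx} the average of the weights over the short intervals is at most $m+C\eps^\alpha$. So \eqref{convex} and \eqref{means} give
\[
\Psi_\eps(\bc)\le\Psi_{\eps'}(\bc)+4\eta mL(\eps)+C.
\]
By Lemmas~\ref{lem.sup} and \ref{lem.conc}, w.o.p.\ we have, for all pairs in $\X$,
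\[
Q(\eps)=\int\psi(u_\eps^\delta)\le\Psi_\eps(\bc)+1,\qquad
\Psi_{\eps'}(\bc)\le\int\psi(u_{\eps'}^\delta)+1\le Q(\eps')+1.
\]
This proves \eqref{Qrec}.

We now iterate. Let $\lambda=4\eta m/(1-\gamma)+\zeta$. Since $m\le M^2$ and $L(\eps)-L(\eps')\ge(1-\gamma)L(\eps)-1$, inequality \eqref{Qrec} implies, for small $\eps$,
\[
Q(\eps)-\lambda L(\eps)\le Q(\eps')-\lambda L(\eps').
\]
Almost surely there is $k_0$ such that this holds for all pairs in $\X$ and all $\eps=1/k$ with $k\ge k_0$. Increasing $k_0$ if necessary, $1/\eps'$ is then an integer smaller than $k$. For $k<k_0$ we have the trivial bound $Q(1/k)\le M^4k_0^2$. By induction,
\[
Q(1/k)\le\lambda L(1/k)+M^4k_0^2\qquad\text{for all }k\ge1.
\]
As $\zeta\to0$, the number $\lambda$ tends to $2m$, uniformly in $m\le M^2$. Choosing $\zeta$ small, and using \eqref{mono} for $\eps$ between $1/(k+1)$ and $1/k$, we obtain the proposition.\qed

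\section{Proofs of Theorems~\ref{thm.proj} and \ref{thm.main}}\label{sec.final}

We first combine Propositions~\ref{prop.flow} and \ref{prop.energy} to find the limit of $F_\eps$. The two strong laws are the extreme cases of this limit, and the capacity estimates then follow from Lemma~\ref{lem.cap}. We write $L=L(\eps)$. All auxiliary parameters can be taken in countable sets.

\paragraph{The limit of $F_\eps$.}
We claim that for each $b\ge0$, almost surely, along $\eps=1/k$,
\begin{equation}\label{limitF}
L\,F_\eps(1+bL)\ \longrightarrow\ \frac m{1+b}\qquad\text{uniformly on }\X.
\end{equation}
Fix $\delta,\theta>0$ and an integer power $\kappa\le1/2$ of $1-\eta$. Put $a=1+(1+b-\kappa)L$. By \eqref{flow}, almost surely for all large $k$,
\[
L\,\big|F_\eps(1+bL)-F_{\eps^\kappa}(a)\big|\le\theta.
\]
The function $\psi_a$ is increasing, and
\begin{equation}\label{taylor}
\frac ua-\frac{u^2}{2a^2}\le\psi_a(u)\le\frac ua.
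\end{equation}
We also have $u_s^\delta\le u_s$, $\int u_s=m$ and $\int u_s^\delta\ge m-\delta$. It follows that
\[
\frac{m-\delta}a-\frac{\|u^\delta_{\eps^\kappa}\|_2^2}{2a^2}\ \le\ F_{\eps^\kappa}(a)\ \le\ \frac ma.
\]
By Proposition~\ref{prop.energy}, eventually $\|u^\delta_{\eps^\kappa}\|_2^2\le3M^2\kappa L$ on $\X$. Since $a\ge L/2$, the two sides of \eqref{limitF} differ by at most $\theta+2\delta+8M^2\kappa+o(1)$, uniformly on $\X$. Letting $\theta,\delta,\kappa$ tend to $0$ proves the claim.

\paragraph{The area.}
The function $u_\eps$ vanishes outside $W_\eps(X)$, so $F_\eps(1)\le|W_\eps(X)|$. Combine this with \eqref{hard} and with \eqref{limitF} for $b=0$. Along $\eps=1/k$, uniformly on $\X$, we get
\[
L\,|W_\eps(X)|\ge m-o(1)\qquad\text{and}\qquad L\,|W_{\eps/2}(X)|\le m+o(1).
\]
The area is monotone in the radius and $L$ is slowly varying. Theorem~\ref{thm.main}(i) follows.

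\paragraph{The self-intersections.}
If $\inf_tJ(A_t)\ge\delta$, then $u_\eps=u_\eps^{\delta/2}$, and Proposition~\ref{prop.energy} gives the upper bound in (ii). For the lower bound, integrate the first inequality in \eqref{taylor} with $a=1+bL$ and apply \eqref{limitF}. Along $\eps=1/k$, uniformly on $\X$,
\[
\frac{\|u_\eps\|_2^2}L\ \ge\ \frac{2a}L\big(m-aF_\eps(a)\big)\ =\ \frac{2b}{1+b}\,m+o(1).
\]
We let $b\to\infty$, and pass to all $\eps$ by \eqref{mono}. This proves (ii).

\paragraph{The capacity.}
Let $(X,A)\in\X$ with $m\ge\delta$. The image under $X$ of the measure $w_{\delta/2}(A_t)\,dt$ has mass at least $\delta/2$. Let $\mu_0$ be its normalisation. By (i) and Proposition~\ref{prop.energy}, there is almost surely $\eps_0\in(0,1/4)$, the same for all such pairs, such that for $\eps\le\eps_0$,
\[
|W_\eps(X)|\le\frac{2M^2}{L(\eps)},\qquad\|\mu_0*\phi_\eps\|_2^2\le\frac{12M^2}{\delta^2}\,L(\eps).
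\]
The path $X$ is continuous by \eqref{controlled}, so $X[0,1]$ is compact. Lemma~\ref{lem.cap} now gives (iii), and Theorem~\ref{thm.main} is proved.

\paragraph{The projections.}
Choose an orthonormal basis of the range of $\Pi$. Then $\Pi\beta$ is identified isometrically with $A\beta$, where $A$ is a constant matrix with $AA^T=\mathrm{Id}$. All these pairs $(A\beta,A)$ have $m=1$, and they all belong to $\X_{1/2,M}$ as soon as $M\ge1+\sup_{t\le1}\|\beta_t\|$. Theorem~\ref{thm.proj} thus follows from Theorem~\ref{thm.main}(iii).\qed

\end{document}
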